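\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\lam}{\lambda}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\sw}{\mathsf s}
\newcommand{\ee}{\mathsf e}
\newcommand{\pat}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

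\begin{document}

\title{Gelfand--Tsetlin bases and dimension formula for the periplectic Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct all simple integrable finite-dimensional modules of the periplectic Lie superalgebra $\p(n)$ by explicit bases and matrices.

Although $U(\p(n))$ has trivial center, it contains a natural commutative subalgebra. We prove that this subalgebra is diagonalizable on every integrable finite-dimensional module and has simple spectrum on every simple one. The eigenvectors are indexed by spanning forests in a strip, whose boundary connections are prescribed by the cap diagram of the highest weight. This gives subtraction-free formulas for the dimension, the weight multiplicities and the restriction to $\p(n-1)$.

We then show that the odd generators of $\p(n)$ act on this basis by flipping dominoes, and we give product formulas for all their matrix coefficients.
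\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $V=\C^{n|n}$ have an even basis $v_1,\dots,v_n$ and an odd basis $v_{1'},\dots,v_{n'}$, and let $\omega$ be the odd symmetric form with $\omega(v_i,v_{j'})=\delta_{ij}$. The periplectic Lie superalgebra $\p(n)$ is the stabilizer of $\omega$ in $\gl(V)$. It is spanned by
$$a_{ij}=E_{ij}-E_{j'i'},\qquad b_{ij}=E_{ij'}+E_{ji'},\qquad c_{ij}=E_{i'j}-E_{j'i}.$$
Let $\F_n$ be the category of its finite-dimensional modules which are integrable over $GL(n)$.

As an abstract category, $\F_n$ is well understood. Its blocks and decomposition numbers were found in \cite{BDE}, and Nehme \cite{Neh} described it by a diagram algebra. Less is known about the simple modules themselves. Entova-Aizenbud and Serganova \cite{ES} computed their superdimensions by descending from $\p(n)$ to $\p(n-1)$ with the Duflo--Serganova functor. Hwang and Kwon \cite{HK} wrote their characters as alternating sums, in general infinite, of characters of Kac modules.

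For $\gl(n)$, descending in rank gives much more than a dimension formula: it leads to the Gelfand--Tsetlin basis of each simple module and to the matrices of the generators \cite{GT}. The classical construction uses the center of the enveloping algebra, together with the fact that restrictions are semisimple and multiplicity-free. For $\p(n)$ the center is trivial (see \cite{Gor}), and restrictions have neither property. In this paper we show that the Gelfand--Tsetlin theorem nevertheless holds for all simple modules in $\F_n$.

\subsection{}\label{ssec:patterns}
Up to parity, the simple modules in $\F_n$ are the modules $L_n(\lam)$, where $\lam$ runs over the set $\Lambda_n$ of integer sequences $\lam_1\le\dots\le\lam_n$. Put a ball in each position $\bar\lam_i=\lam_i+i-1$ of $\Z$. Going from left to right, join each ball by a cap to the nearest unused empty position on its left. The result is the {\it cap diagram} of $\lam$, as in \cite{ES}.

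A {\it row} is a sequence $\sigma=(\sigma_j)_{j\in\Z}$ of zeros and ones, with $\sigma_j=1$ for $j\ll0$ and $\sigma_j=0$ for $j\gg 0$. Let $\sigma^a$ be the row whose ones occupy the positions $j<a$. We set
$$|\sigma|=\sum_j(\sigma_j-\sigma^0_j),\qquad f_\sigma(u)=\prod_j (u-j)^{\sigma_j-\sigma_{j-1}}.$$

A {\it pattern} is a sequence of rows $T=(T_1,\dots,T_n)$. We draw it in the strip $\mathbb R\times[0,n]$. In the {\it cell} $(r,j)$, which is the square $[j,j+1]\times[r-1,r]$, draw the diagonal $\diagdown$ if $T_{r,j}=1$, and the diagonal $\diagup$ if $T_{r,j}=0$. Draw also the two segments parallel to this diagonal which join midpoints of sides of the cell. These segments form disjoint curves, called {\it strands}. The midpoint of the upper side of the cell $(n,j)$ is identified with the position $j$.

\begin{definition}
A pattern is {\it admissible} if no strand is closed and no strand has both ends on the bottom line. In this case the strands with both ends on the top line form the cap diagram of a unique $\lam\in\Lambda_n$, drawn upside down. We call $\lam$ the {\it shape} of the pattern, and denote the set of admissible patterns of shape $\lam$ by $\T(\lam)$.
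\end{definition}

There are exactly $n$ caps because, on their way up, the strands on the far left move by $-n$ and those on the far right move by $n$. The diagonals of an admissible pattern form a spanning forest on $\Z\times\{0,\dots,n\}$.

For $r\le n$, let $\p(r)\subset\p(n)$ be spanned by the $a_{ij},b_{ij},c_{ij}$ with $i,j\le r$. Arrange these elements into $r\times r$ matrices $a,b,c$, and put
\begin{equation}\label{eq:F}
F_r=\begin{pmatrix}a^t&c^t\\ b&a\end{pmatrix},\qquad A_r(u)=\big((u-F_r)^{-1}\big)_{rr}\in U(\p(r))[[u^{-1}]].
\end{equation}
The {\it Gelfand--Tsetlin subalgebra} $\Gamma_n\subset U(\p(n))$ is the subalgebra generated by the coefficients of $A_1(u),\dots,A_n(u)$.

\begin{introtheorem}[See Lemma \ref{lem:comm}, Theorem \ref{thm:main}]\label{intro:1}
The algebra $\Gamma_n$ is commutative and acts diagonalizably on every module in $\F_n$. For every $\lam\in\Lambda_n$, the module $L_n(\lam)$ has a basis $\{v_T\}_{T\in\T(\lam)}$, unique up to rescaling, such that
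$$A_r(u)\,v_T=f_{T_r}(u)\,v_T\qquad(1\le r\le n).$$
In particular,
$$\dim L_n(\lam)=\#\T(\lam),\qquad \ch L_n(\lam)=\sum_{T\in\T(\lam)}x_1^{|T_1|}\cdots x_n^{|T_n|}.$$
\end{introtheorem}

The branching rule from $\p(n)$ to $\p(n-1)$ is stated in Section \ref{ssec:cor}.

\subsection{}\label{ssec:formulas}
Our second result gives the action of $\p(n)$ in this basis. Set
$$h_r=a_{rr},\quad X_r=\tfrac12 b_{rr}\quad(1\le r\le n),\qquad Y_r=c_{r+1,r}\quad(1\le r<n).$$
We have $[X_{r+1},Y_r]=a_{r+1,r}$ and $[X_r,Y_r]=-a_{r,r+1}$, so these elements generate $\p(n)$.

A {\it domino} is a pair of cells with a common side. A {\it flip} replaces two zeros in a horizontal domino by ones, or two ones in a vertical domino by zeros. The result of flipping the domino $D$ in $T$ is denoted $T^D$.

Call the cell $(r,j)$ black if $r+j$ is even, and order the cells lexicographically. Each domino has one black cell. Let $\epsilon(D,T)=(-1)^N$, where $N$ is the number of black cells $(r,j)$ which precede the black cell of $D$ and have $T_{r,j}\ne\sigma^0_j$. Finally, define numbers $w(d)$ for $d\in\Z\setminus\{0\}$ by
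\begin{equation}\label{eq:w}
w(1)=1,\qquad w(d)\,w(d+1)=\frac{d+1}{d}\quad(d\neq0,-1),\qquad w(-d)=w(d)^{-1}.
\end{equation}

\begin{introtheorem}[See Theorem \ref{thm:action}]\label{intro:2}
The basis in Theorem \ref{intro:1} can be normalized so that
\begin{align*}
h_r v_T&=|T_r|\,v_T,\\
X_r v_T&=(-1)^r\sum_{D=\{(r,s),(r,s+1)\}}\epsilon(D,T)\,v_{T^D},\\
Y_r v_T&=\sum_{D=\{(r,t),(r+1,t)\}}\epsilon(D,T)\prod_{j\ne t}w(j-t)^{T_{r+1,j}-T_{r,j}}\;v_{T^D}.
\end{align*}
The sums run over those $s$ and $t$ for which $D$ can be flipped and $T^D\in\T(\lam)$.
\end{introtheorem}

\begin{example}
Let $n=2$ and $\lam=(0,2)$. The caps are $(-1,0)$ and $(2,3)$. There are six patterns of this shape, and their rows agree with $\sigma^0$ outside the columns $0,1,2$. We display these columns, with $T_2$ above $T_1$, and label each vector by its weight:
$$v_{20}:\pat{0&0&0}{1&1&0},\quad v_{11}:\pat{0&0&1}{1&0&0},\quad v_{02}:\pat{0&1&1}{0&0&0},\quad
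v_{31}:\pat{0&0&1}{1&1&1},\quad v_{22}:\pat{0&1&1}{1&1&0},\quad v_{13}:\pat{1&1&1}{1&0&0}.$$
The nonzero values of the odd generators are
\begin{gather*}
X_1v_{02}=-v_{22},\quad X_1v_{11}=-v_{31},\quad X_2v_{20}=-v_{22},\quad X_2v_{11}=v_{13},\\
Y_1v_{31}=-2v_{20},\quad Y_1v_{22}=v_{11},\quad Y_1v_{13}=2v_{02}.
\end{gather*}
\end{example}

\begin{remark}
For $\gl(m|n)$, Gelfand--Tsetlin bases of essentially typical modules were constructed in \cite{Pal}, and those of covariant modules in \cite{SV, Mol2}. We know of no earlier basis, branching rule or subtraction-free character formula for general simple $\p(n)$-modules.
\end{remark}

\subsection{}
The results on $\F_n$ which we use come from \cite{BDE} and are recalled in Section \ref{ssec:pn}. Several ideas are adapted from other settings. Corner entries of powers of the generator matrix are used in Olshanski's centralizer construction; see \cite{Mol1}. The inductive study of the spectrum is in the spirit of \cite{OV}. Diagonalizability of the tensor Casimir was observed in \cite{Neh}. The transfer matrix in Section \ref{ssec:aux1} is that of a free-fermionic six-vertex model (cf.\ \cite{BBF}), and the way forests enter parallels the relation between Pl\"ucker and grove coordinates in \cite{Lam}. The moves in Section \ref{ssec:forests} are a version of Kauffman's clock moves \cite{Kau}; see also \cite{KPW}.

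\section{Preliminaries}

\subsection{General}
The base field is $\C$. A multiplicity $[M:L]$ counts the composition factors isomorphic to $L$ or to its parity shift, and classes $[M]$ in Grothendieck groups are taken up to parity. Such a class is determined by the character of $M$. For odd operators we write $\{x,y\}=xy+yx$. For $\lam\in\Lambda_n$ we put $|\lam|=\sum\lam_i$. The set $\Lambda_0$ consists of the empty sequence, and $\p(0)=0$.

\subsection{The periplectic Lie superalgebra}\label{ssec:pn}

\subsubsection{Weights and cap diagrams}\label{sssec:caps}
Highest weights refer to the Borel subalgebra spanned by the $a_{ij}$ with $i\ge j$ and all the $c_{ij}$. The highest weight vector of $L_n(\lam)$ is even. The thin Kac module $\nabla_n(\mu)$ has socle $L_n(\mu)$ and character
\begin{equation}\label{eq:kac}
\ch\nabla_n(\mu)=s_\mu(x_1,\dots,x_n)\prod_{i<j}(1+x_ix_j),
\end{equation}
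where $s_\mu$ is the irreducible character of $GL(n)$.

Draw the caps of $\lam$ below the line, and attach a downward ray to every unused position. Let the {\it gap} $j$ be the interval between the positions $j-1$ and $j$. The caps and rays cut the lower half-plane into regions, which we identify with their sets of gaps. There is one bounded region for each cap $c$. It consists of the right end of $c$ and the left ends of the caps immediately inside $c$. A {\it transversal} of $\lam$ is a set of $n$ integers, one from each bounded region.

Let $\kappa\in\Lambda_{n-1}$ and let $\sigma$ be a row. Place the strands of $\sigma$ on top of the caps and rays of $\kappa$. If no closed curve appears and no two rays are joined, we obtain the diagram of a weight in $\Lambda_n$, which we denote $\sigma\kappa$. Otherwise $\sigma\kappa$ is {\it undefined}. Thus $T\in\T(\lam)$ if and only if $(T_1,\dots,T_{n-1})$ is admissible of some shape $\kappa$ with $T_n\kappa=\lam$.

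Similarly, $\theta_s\lam$ is obtained from $\lam$ by joining the curves which end at $s-1$ and $s$, and then adding a new cap $(s-1,s)$. It is undefined if a closed curve appears or two rays are joined. Any term involving an undefined weight is understood to be zero.

\subsubsection{Tensor Casimir and translation functors}
The module $\gl(V)$ splits as $\p(n)\oplus\p(n)^*$. The tensor Casimir $\Omega$ of \cite{BDE} is the canonical invariant element of $\p(n)^*\otimes\p(n)\subset\gl(V)\otimes U(\p(n))$, suitably normalized. It defines a natural module endomorphism of $V\otimes M$:
\begin{align*}
\Omega(v_i\otimes m)&=\sum_j (v_j\otimes a_{ij}m+v_{j'}\otimes b_{ij}m),\\
\Omega(v_{i'}\otimes m)&=\sum_j (v_j\otimes c_{ij}m+v_{j'}\otimes a_{ji}m).
\end{align*}
Its matrix, with rows and columns labeled $1,\dots,n,1',\dots,n'$, is the matrix $F=F_n$ of \eqref{eq:F}. For $M\in\F_n$ the eigenvalues of $\Omega$ are integers. We write $\Theta_sM$ for the generalized $s$-eigenspace, and $\pr_s$ for the projection onto it. The functors $\Theta_s$ are exact.

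\begin{theorem}[See {\cite[Theorem 6.3.3, Section 5.2, Proposition 8.1.1]{BDE}}]\label{thm:BDE}
\mbox{}
\begin{enumerate}
\item The multiplicity $[\nabla_n(\mu):L_n(\lam)]$ is $1$ if the balls of $\mu$ form a transversal of $\lam$, and $0$ otherwise.
\item We have $[\Theta_s\nabla_n(\mu)]=\sum_\nu[\nabla_n(\nu)]$, summed over all $\nu$ obtained from $\mu$ by moving a ball from $s$ to an empty position $s\pm1$.
\item The projective cover $P_n(\lam)$ of $L_n(\lam)$ is multiplicity-free.
\end{enumerate}
\end{theorem}

In \cite{BDE}, part (1) is stated in terms of sliding balls along solid arrows. The solid arrows from the right end of a cap lead exactly to the left ends of the caps immediately inside it, so the two statements agree.

\subsection{The Gelfand--Tsetlin subalgebra}\label{ssec:GT}
In this subsection $M$ is any $\p(n)$-module, for instance $U(\p(n))$. Put $G(u)=(u-F)^{-1}$ and $A(u)=A_n(u)=G_{nn}(u)$.

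By the formulas above, $\Omega$ acts on $V\otimes V$ as $\sw+\ee$, where $\sw$ is the super swap and
$$\ee(x\otimes y)=\omega(x,y)\sum_j(v_{j'}\otimes v_j-v_j\otimes v_{j'}).$$
We have $\ee\sw=\ee$, $\sw\ee=-\ee$ and $\ee^2=0$. On $V\otimes V\otimes M$ consider the operators
$$y_1=1\otimes\Omega_M,\qquad y_2=\Omega_{V\otimes M}=\sw y_1\sw+\sw+\ee.$$
They commute, by naturality of $\Omega$.

\begin{lemma}\label{lem:shape}
There is a linear map $z\mapsto z(u)=\sum_{k\ge0}z^{(k)}u^{-k-1}$ from $\p(n)$ to $U(\p(n))[[u^{-1}]]$ such that
$$G_{ji}(u)=G_{i'j'}(u)=a_{ij}(u),\qquad G_{j'i}(u)=b_{ij}(u),\qquad G_{ji'}(u)=c_{ij}(u).$$
In particular, $G_{nn'}(u)=0$ and $G_{n'n'}(u)=A(u)$. This map satisfies
\begin{equation}\label{eq:equiv}
[z_1,z_2(u)]=[z_1,z_2](u)=[z_1(u),z_2].
\end{equation}
\end{lemma}

\begin{proof}
The first claim says that every power $F^k$ has the same symmetries as $F$: the diagonal blocks are transposes of each other, the lower left block is symmetric, and the upper right block is skew. Evaluating on basis vectors shows that this is equivalent to
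$$\ee y_1^k\sw=\ee y_1^k.$$
The identity holds for $k=0,1$, and so $\ee y_1=\ee(y_2-1)$. Assume it for some $k$. Then $\ee y_1^k\ee=\ee y_1^k\sw\ee=-\ee y_1^k\ee$, so this operator vanishes. Therefore
$$\ee y_1^{k+1}=\ee y_1^k(y_2-1)=\ee y_1^k(\sw y_1\sw+\sw+\ee-1)=\ee y_1^{k+1}\sw .$$

Thus $\Omega^k=(1\otimes\varphi_k)\Omega$ for the linear map $\varphi_k:z\mapsto z^{(k)}$. Since $\Omega^k$ is an invariant element of $\p(n)^*\otimes U(\p(n))$, the map $\varphi_k$ is a homomorphism of $\p(n)$-modules. This gives \eqref{eq:equiv}.
\end{proof}

\begin{lemma}\label{lem:comm}
The series $A(u)$ commutes with $\p(n-1)$, and the algebra $\Gamma_n$ is commutative. The series $B(u)=G_{n'n}(u)$ satisfies $B(u)=2X_n(u)=[A(u),X_n]$ and
\begin{equation}\label{eq:AB}
(u-v)[A(v),B(u)]=B(v)A(u)+A(u)B(v)-A(v)B(u)-B(u)A(v).
\end{equation}
\end{lemma}

\begin{proof}
We have $A(u)=h_n(u)$. So \eqref{eq:equiv} gives the first claim and the formula for $B(u)$. It also gives $[A(v),F]=G(v)H-HG(v)$, where $H=E_{nn}-E_{n'n'}$ and the bracket is taken entrywise. Multiply by $G(u)$ on both sides and use $(u-v)G(u)G(v)=G(v)-G(u)$. We get
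$$(u-v)[A(v),G(u)]=G(v)HG(u)-G(u)HG(v).$$
The $(n',n)$ entry is \eqref{eq:AB}. Since $G_{nn'}=0$, the $(n,n)$ entry reads $(u-v-1)[A(v),A(u)]=0$. Hence the coefficients of $A(u)$ commute with each other and with $\Gamma_{n-1}$, and we conclude by induction.
\end{proof}

Let $\iota:M\to V\otimes M$ be the map $m\mapsto v_{n'}\otimes m$, and let $\pi:V\otimes M\to M$ take the coefficient of $v_n$. These are homomorphisms of $\p(n-1)$-modules, odd and even respectively.

\begin{lemma}\label{lem:iota}
We have
$$A_{V\otimes M}(u)\,(1+G(u))\,\iota=\iota\, A_M(u),\qquad \pi\,(1-G(u))\,A_{V\otimes M}(u)=A_M(u)\,\pi,$$
where the subscript shows the module on which $A(u)$ acts.
\end{lemma}

\begin{proof}
Put $G_1=(u-y_1)^{-1}$, $G_2=\sw G_1\sw$ and $K=(u-y_2)^{-1}$. Then
$$K=G_2+K(\sw+\ee)G_2=G_2+G_2(\sw+\ee)K.$$

Let $x=v_{n'}\otimes v_{n'}\otimes m$. Then $\sw G_2x=-G_1x$, and $\ee G_2x=0$ because $G_{nn'}=0$. Hence $K(1+G_1)x=G_2x$. The coefficient of $v_{n'}$ in the leftmost factor gives the first identity.

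Let $\pi_2$ take the coefficient of $v_n\otimes v_n$. Then $\pi_2G_2\sw=\pi_2G_1$, and $\pi_2G_2\ee=0$, again because $G_{nn'}=0$. Hence $\pi_2(1-G_1)K=\pi_2G_2$. Restricting to $v_n\otimes V\otimes M$ gives the second identity.
\end{proof}

\section{The Gelfand--Tsetlin basis: main theorem}

\subsection{Statement of the theorem}
Let $M\in\F_n$. For a series $f(u)$, let $M^f$ be the joint generalized eigenspace of the coefficients of $A_n(u)$ with eigenvalue $f(u)$. It is a $\p(n-1)$-submodule. For a row $\sigma$ we abbreviate $M^{f_\sigma}$ to $M^\sigma$. For a pattern $T$, let $M^T$ be the joint generalized eigenspace of $A_1(u),\dots,A_n(u)$ with eigenvalues $f_{T_1},\dots,f_{T_n}$.

Note that
\begin{equation}\label{eq:f}
f_\sigma(u)=\frac1u\prod_j\Big(\frac{u-j}{u-j-1}\Big)^{\sigma_j-\sigma^0_j}=u^{-1}+|\sigma|u^{-2}+\cdots,
\end{equation}
and that the exponents in such a product are determined by the function. Since $A_n(u)=u^{-1}+h_nu^{-2}+\cdots$, the element $h_n$ acts on $M^\sigma$ by $|\sigma|$.

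\begin{theorem}\label{thm:main}
Let $M\in\F_n$.
\begin{enumerate}
\item We have $M=\bigoplus_\sigma M^\sigma$, summed over all rows. For $\kappa\in\Lambda_{n-1}$,
$$[M^\sigma:L_{n-1}(\kappa)]=[M:L_n(\sigma\kappa)].$$
\item We have $M=\bigoplus_TM^T$, summed over the admissible patterns. The algebra $\Gamma_n$ acts on $M^T$ by scalars, and
$$\dim M^T=[M:L_n(\lam)]\qquad\text{for }T\in\T(\lam).$$
\end{enumerate}
\end{theorem}

The proof has three steps.
\begin{itemize}
\item We prove the sum of the equalities in (1) over all $\sigma$ with a given $|\sigma|$. This is a statement about characters (Proposition \ref{prop:char}).
\item We show that every eigenvalue of $A_n(u)$ comes from a row (Lemma \ref{lem:rows}).
\item We prove the inequality $\le$ in (1) for each $\sigma$ (Proposition \ref{prop:bound}).
\end{itemize}

\subsection{Proof of Theorem \ref{thm:main}: auxiliary results, part 1}\label{ssec:aux1}
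For $\mu,\lam\in\Lambda_n$, define elements of $\bigwedge^n\C[z^{\pm1}]$ by
$$e_\mu=z^{\bar\mu_1}\wedge\dots\wedge z^{\bar\mu_n},\qquad p_\lam=\sum_\mu[\nabla_n(\mu):L_n(\lam)]\,e_\mu .$$
By Theorem \ref{thm:BDE}(1), $p_\lam$ is the sum over the transversals of $\lam$. It equals $e_\lam$ plus terms with $|\mu|<|\lam|$. Each $e_\mu$ occurs in finitely many $p_\lam$, so infinite linear combinations of the $p_\lam$ make sense.

\begin{lemma}\label{lem:compare}
Let $\ell(M)=\sum_\lam\ell_\lam[M:L_n(\lam)]$ with $\ell_\lam\geq0$. Suppose that
$$\sum_\mu\ell(\nabla_n(\mu))\,e_\mu=\sum_\lam\ell'_\lam\, p_\lam$$
with $\ell'_\lam\ge0$, and that $|\mu|$ is bounded above on the nonzero terms of the left side. Then $\ell_\lam=\ell'_\lam$ for all $\lam$.
\end{lemma}

\begin{proof}
The left side is $\sum\ell_\lam p_\lam$. By positivity, $\ell_\lam$ and $\ell'_\lam$ vanish for large $|\lam|$. If they differ for some $\lam$, choose one with $|\lam|$ maximal. Then the coefficients of $e_\lam$ on the two sides differ, a contradiction.
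\end{proof}

Let $U_se_\mu=\sum_\nu e_\nu$, summed over all $\nu$ obtained from $\mu$ by moving a ball from $s\pm1$ to the position $s$, which is required to be empty.

\begin{lemma}\label{lem:theta}
We have $U_sp_\lam=p_{\theta_s\lam}$, and $[\Theta_sM:L_n(\lam)]=[M:L_n(\theta_s\lam)]$ for all $M\in\F_n$.
\end{lemma}

\begin{proof}
Let $R_-,R_0,R_+$ be the regions of $\lam$ containing the gaps $s-1,s,s+1$. A term of $U_sp_\lam$ is given by a transversal not containing $s$, together with an element of it equal to $s\pm1$.

If $(s-1,s)$ is a cap, every transversal contains $s$. If both $s-1$ and $s$ carry rays, no transversal contains $s\pm1$. In these two cases both sides vanish.

In the remaining cases $R_-\ne R_+$, and at least one of these regions is bounded. Passing to $\theta_s\lam$ merges $R_-$ with $R_+$, and detaches $s$ from $R_0$ as a new bounded region. So a transversal of $\theta_s\lam$ contains $s$ and misses exactly one of the bounded regions among $R_\pm$. Replacing $s$ by the gap $s\pm1$ of that region is a bijection onto the terms of $U_sp_\lam$.

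Now let $\ell(M)=[\Theta_sM:L_n(\lam)]$. Theorem \ref{thm:BDE}(2) gives $\sum_\mu\ell(\nabla_n(\mu))e_\mu=U_sp_\lam$, and Lemma \ref{lem:compare} applies.
\end{proof}

Let $M_k$ be the $k$-eigenspace of $h_n$ in $M$. It is a $\p(n-1)$-module.

\begin{proposition}\label{prop:char}
For $M\in\F_n$ and $\kappa\in\Lambda_{n-1}$, we have
$$[M_k:L_{n-1}(\kappa)]=\sum_{|\sigma|=k}[M:L_n(\sigma\kappa)].$$
\end{proposition}

\begin{proof}
Write $x=x_n$. By \eqref{eq:kac}, the branching rule for $GL(n)$ and the Pieri rule,
$$\ch\nabla_n(\mu)=\sum_\nu t_{\mu\nu}(x)\ch\nabla_{n-1}(\nu),\qquad t_{\mu\nu}(x)=\sum_\tau x^{|\mu|-|\tau|}\,x^{|\nu|-|\tau|}.$$
Here $\tau\in\Lambda_{n-1}$ satisfies $\bar\mu_i\le\bar\tau_i<\bar\mu_{i+1}$ and $\nu_i-\tau_i\in\{0,1\}$ for all $i$.

Fix $\mu,\nu$ and take $a\ll0$. We claim that $t_{\mu\nu}(x)$ is the coefficient of $e_\mu$ in
\begin{equation}\label{eq:wedge}
\frac{(xz)^a}{1-xz}\wedge\frac{(z+x)z^{\bar\nu_1}}{1-xz}\wedge\dots\wedge\frac{(z+x)z^{\bar\nu_{n-1}}}{1-xz},
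\end{equation}
expanded in increasing powers of $z$. Indeed, multiplying each factor of $e_\nu$ by $1+x/z$ gives $\sum_\tau x^{|\nu|-|\tau|}e_\tau$, summed over $\tau$ with $\nu_i-\tau_i\in\{0,1\}$. In the product
$$\frac{(xz)^a}{1-xz}\wedge\frac{z^{\bar\tau_1+1}}{1-xz}\wedge\dots\wedge\frac{z^{\bar\tau_{n-1}+1}}{1-xz},$$
subtract from each factor a multiple of the next one, so that the ranges of exponents become disjoint. The coefficient of $e_\mu$ is then $x^{|\mu|-|\tau|}$ if $\bar\mu_i\le\bar\tau_i<\bar\mu_{i+1}$ for all $i$, and $0$ otherwise. This proves the claim.

Let $u_s$ send $z^{s\pm1}$ to $z^s$ and all other monomials to $0$. It has rank one, so $\bigwedge^n(1+xu_s)=1+xU_s$. The operator $g=\cdots(1+xu_{a+2})(1+xu_{a+1})$ satisfies
$$gz^a=\frac{z^a}{1-xz},\qquad gz^{b+1}=xz^{b}+\frac{(1+x^2)z^{b+1}}{1-xz}=\frac{(z+x)z^b}{1-xz}\quad(b>a).$$
For $a\ll0$, the diagram of $\sigma^a\kappa$ consists of the cap $(a-1,a)$ and the caps of $\kappa$ shifted by $1$. Comparing with \eqref{eq:wedge}, we see that
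\begin{equation}\label{eq:res}
\sum_kx^k[\nabla_n(\mu)_k:L_{n-1}(\kappa)]=\sum_\nu t_{\mu\nu}(x)[\nabla_{n-1}(\nu):L_{n-1}(\kappa)]
\end{equation}
is the coefficient of $e_\mu$ in
\begin{equation}\label{eq:transfer}
\cdots(1+xU_{a+2})(1+xU_{a+1})\,x^ap_{\sigma^a\kappa}.
\end{equation}

Suppose that a row has zeros in positions $j$ and $j+1$. Changing the entry in position $j$ to $1$ has the same effect on the strands as applying $\theta_{j+1}$. Hence, if $\sigma$ is obtained from $\sigma^a$ by adding ones in positions $a\le j_1<\dots<j_m$, then
$$\sigma\kappa=\theta_{j_m+1}\cdots\theta_{j_1+1}(\sigma^a\kappa).$$
By Lemma \ref{lem:theta}, the expression \eqref{eq:transfer} equals $\sum_{\sigma\ge\sigma^a}x^{|\sigma|}p_{\sigma\kappa}$, where rows are compared entrywise.

If the first zero of $\sigma$ is in position $j$, then $(j-1,j)$ is a cap of $\sigma\kappa$. Since $e_\mu$ occurs in finitely many $p_\lam$, the condition $\sigma\geq\sigma^a$ does not affect the coefficient of $e_\mu$ when $a\ll0$. Thus
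$$\sum_\mu[\nabla_n(\mu)_k:L_{n-1}(\kappa)]\,e_\mu=\sum_{|\sigma|=k}p_{\sigma\kappa}.$$
By \eqref{eq:res}, the nonzero terms on the left have $|\mu|\le|\kappa|+k$. Lemma \ref{lem:compare} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: auxiliary results, part 2}

\begin{lemma}\label{lem:nil}
Let $W$ be an exact functor from $\F_n$ to vector spaces, with $\dim W(M)=[M:L_n(\lam)]$ for all $M$. A natural endomorphism of $W$ which is nilpotent on each $W(M)$ is zero.
\end{lemma}

\begin{proof}
Let $P$ be $P_n(\lam)$ or its parity shift. By Theorem \ref{thm:BDE}(3), $\dim W(P)=1$, so the endomorphism vanishes on $W(P)$. The quotient of $M$ by the images of all maps from these two modules has no composition factor $L_n(\lam)$, and is therefore killed by $W$. Hence the images of the spaces $W(P)$ span $W(M)$.
\end{proof}

Apply this to $W(M)=\operatorname{Hom}(P_n(\lam),\Theta_sM)$, allowing maps of both parities. By Lemma \ref{lem:theta}, this functor is zero or satisfies the hypothesis. So $\Omega-s$ acts on it by zero, for every $\lam$. It follows that $\Omega$ is diagonalizable on $V\otimes M$, that is,
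\begin{equation}\label{eq:G}
G(u)=\sum_{s\in\Z}\frac{\pr_s}{u-s}.
\end{equation}
Lemma \ref{lem:iota} now takes the form
\begin{equation}\label{eq:shift}
A(u)\,\pr_s\iota=\frac{u-s}{u-s+1}\,\pr_s\iota\,A(u),\qquad A(u)\,\pi\pr_s=\frac{u-s-1}{u-s}\,\pi\pr_sA(u).
\end{equation}

\begin{lemma}\label{lem:rows}
Let $M\in\F_n$ and $M^f\neq0$.
\begin{enumerate}
\item The series $f$ is a rational function with only simple poles, all of them integers.
\item If $s$ is a pole of $f$, then $\pr_s\iota$ embeds $M^f$ into $(\Theta_sM)^{f'}$, where $f'=\frac{u-s}{u-s+1}f$.
\item We have $f=f_\sigma$ for some row $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:G} and Lemma \ref{lem:shape}, we have $A(u)=\sum_sN_s/(u-s)$ on $M$, where $N_sm$ is the coefficient of $v_{n'}$ in $\pr_s\iota(m)$. The operators $N_s$ commute, and (1) follows.

The only eigenvalue of $N_s$ on $M^f$ is the residue of $f$ at $s$. If this residue is nonzero, then $\pr_s\iota$ is injective on $M^f$. With \eqref{eq:shift} this gives (2).

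Let $s'<s$ be consecutive poles of $f$, and suppose that $f$ has no integer zero between them. Applying (2) repeatedly moves the pole $s$ to the left, one step at a time. We arrive at an eigenvalue of $A(u)$, on some module in $\F_n$, with a double pole at $s'$. This contradicts (1). So any two consecutive poles are separated by an integer zero. Since $f=u^{-1}+\cdots$, it has one zero fewer than it has poles, counted with multiplicity. Hence its poles and zeros are simple, integral and alternating, which is (3).
\end{proof}

\begin{proposition}\label{prop:bound}
For all $M$, $\sigma$ and $\kappa$, we have $[M^\sigma:L_{n-1}(\kappa)]\le[M:L_n(\sigma\kappa)]$.
\end{proposition}

\begin{proof}
Let $\F_n^{\ge a}$ consist of the modules whose composition factors have no balls to the left of $a$. By Theorem \ref{thm:BDE}(1), it contains $\nabla_n(\mu)$ whenever it contains $L_n(\mu)$. By Theorem \ref{thm:BDE}(2), it is therefore stable under $\Theta_s$ for $s>a$. It is enough to fix $a$ and to consider $M\in\F_n^{\ge a}$ and $\sigma\ge\sigma^a$. We use induction on $|\sigma|$.

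{\bf Base:} $\sigma=\sigma^a$. Any other row $\sigma'$ with $|\sigma'|=a$ has its first zero in a position $j<a$, and then $\sigma'\kappa$, if defined, has a ball at $j$. So Proposition \ref{prop:char} gives $[M_a:L_{n-1}(\kappa)]=[M:L_n(\sigma^a\kappa)]$. It remains to note that $M^{\sigma^a}\subset M_a$.

{\bf Step:} Let $s-1\ge a$ be the position of the last $1$ in $\sigma$, and let $\sigma'$ be obtained by changing this entry to $0$. Then $s$ is a pole of $f_\sigma$, and $f_{\sigma'}=\frac{u-s}{u-s+1}f_\sigma$. As in the proof of Proposition \ref{prop:char}, $\sigma\kappa=\theta_s(\sigma'\kappa)$. By Lemma \ref{lem:rows}(2), the induction hypothesis and Lemma \ref{lem:theta},
\[[M^\sigma:L_{n-1}(\kappa)]\le[(\Theta_sM)^{\sigma'}:L_{n-1}(\kappa)]\le[\Theta_sM:L_n(\sigma'\kappa)]=[M:L_n(\sigma\kappa)].\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:rows}(3), $M_k=\bigoplus_{|\sigma|=k}M^\sigma$. By Proposition \ref{prop:char}, the inequalities of Proposition \ref{prop:bound} with $|\sigma|=k$ add up to an equality. So each of them is an equality, and (1) is proved.

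Since $M^T=(M^{T_n})^{(T_1,\dots,T_{n-1})}$, induction on $n$ gives the decomposition and the dimensions in (2). Finally, $\Gamma_n$ acts on $M^T$ by scalars by Lemma \ref{lem:nil}, applied to the exact functor $M\mapsto M^T$.
\end{proof}

\subsection{The Gelfand--Tsetlin basis: corollaries}\label{ssec:cor}
Taking $M=L_n(\lam)$, we obtain Theorem \ref{intro:1} and the following branching rule.

\begin{corollary}
The restriction of $L_n(\lam)$ to $\p(n-1)$ is the direct sum of the modules $L_n(\lam)^\sigma$. Each of them is multiplicity-free, and its composition factors are the $L_{n-1}(\kappa)$ with $\sigma\kappa=\lam$.
\end{corollary}

\begin{corollary}
The algebra $\Gamma_n$ has simple spectrum on every multiplicity-free module in $\F_n$, in particular on $\nabla_n(\mu)$ and $P_n(\lam)$. Every submodule of such a module is spanned by a subset of the eigenbasis.
\end{corollary}

\begin{remark}
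The vector $v_T\in L_n(\lam)$ has parity $\frac12(\sum_r|T_r|-|\lam|)$. So the superdimension formula of \cite{ES} evaluates the signed count of $\T(\lam)$, while the unsigned count is the dimension. The Duflo--Serganova functor studied in \cite{ES} is the homology of $X_n$. By Theorem \ref{intro:2}, this operator is a signed sum of flips in the top row.
\end{remark}

\section{Computation of matrix coefficients}

\subsection{Forests}\label{ssec:forests}
Fix $\lam$, and let $T\in\T(\lam)$. We view $T$ as a plane graph with vertex set $\Z\times\{0,\dots,n\}$, whose edges are the diagonals. The vertices on the top and bottom lines are the {\it boundary vertices}.

Each region cut out by the strands retracts onto one component of this graph, and the vertex $(j,n)$ lies in the gap $j$. Hence the components are finite trees, and the partition which they induce on the boundary vertices depends only on $\lam$. Call the bottom vertices and the vertices $(\bar\lam_i,n)$ {\it roots}. Each tree has exactly one root, and a root on the top line is the rightmost top vertex of its tree.

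Direct all edges towards the roots. Let $S(q)$ be the set of vertices whose path to the root contains $q$. We call $q$ {\it free} if $S(q)$ has no boundary vertex.

Suppose that a domino $D$ can be flipped in $T$, and let $p,q$ be the ends of the common side of its cells. Then the two diagonals in $D$ have the form $pp_1$ and $qq_1$. The flip turns them counterclockwise by a right angle, around $p$ and $q$ respectively, into diagonals $pp_2$ and $qq_2$. Note that $qq_2$ crosses $pp_1$, and $pp_2$ crosses $qq_1$. We say that $q$ is a {\it pivot} of the flip if $qq_1$ is directed away from $q$, the vertex $q$ is free, and $q_2\notin S(q)$. The same definition applies to $p$.

\begin{lemma}\label{lem:pivot}
We have $T^D\in\T(\lam)$ if and only if $p$ or $q$ is a pivot.
\end{lemma}

\begin{proof}
Let $q$ be a pivot. Consider the intermediate pattern whose diagonals in $D$ are $pp_1$ and $pp_2$. In this pattern $S(q)$ is a tree without boundary vertices, so it is surrounded by a closed strand. This strand passes through both cells of $D$, cutting off the corner $q$. The other segment in each cell cuts off $q_1$ or $q_2$. These vertices are not in $S(q)$, so that segment belongs to a different strand. Thus both $T$ and $T^D$ are obtained by merging this closed strand with another strand. They therefore have the same pairing of ends and the same number of closed strands, and $T^D\in\T(\lam)$.

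Conversely, let $T^D\in\T(\lam)$. Deleting $qq_1$ from $T$ splits a tree into two parts, $K\ni q$ and $K_1\ni q_1$. Since $T^D$ has no cycles, $q_2\notin K$. So $q$ is a pivot provided that $K$ has no boundary vertex.

If $q_2\notin K_1$, then $K_1$ is a component of $T^D$, and so contains a boundary vertex. As $T$ and $T^D$ induce the same partition of the boundary, $K$ contains none.

If $q_2\in K_1$, then the segments $qq_1$, $qq_2$ and a path in $K_1$ form a polygon $C$. The only edge of $T$ crossing $C$ is $pp_1$. If $p$ is inside $C$, then so is its component in $T\setminus pp_1$, while $p_2$ is outside; hence $p$ is a pivot. If $p$ is outside $C$, then the interior angle of $C$ at $q$ is $3\pi/2$. In this case $q$ is not a boundary vertex and $K\setminus\{q\}$ lies inside $C$, so $q$ is a pivot.
\end{proof}

\begin{definition}
A flip is a {\it clock flip} if $pp_1$ is directed away from $p$ and $qq_1$ is directed away from $q$. A {\it leaf} is a non-boundary vertex with exactly one edge. A {\it leaf flip} is a flip which turns the edge of a leaf around that leaf.
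\end{definition}

The edge of a leaf can always be turned. This preserves the shape, since the leaf is a pivot. Four consecutive leaf flips at the same vertex restore the pattern; we call them a {\it leaf cycle}.

\begin{lemma}\label{lem:clock}
\mbox{}
\begin{enumerate}
\item A clock flip preserves the shape.
\item Two different clock flips in $T$ have disjoint dominoes, and each remains a clock flip after the other is performed.
\item No nonempty sequence of clock flips returns to its starting pattern.
\item At least three flips in every leaf cycle are clock flips.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that neither $p$ nor $q$ is free. Since they are not roots, there are top vertices $(i,n)\in S(p)$ and $(j,n)\in S(q)$. The directed path from $(i,n)$ ends on the bottom line, or on the top line to the right of $i$. In either case, all top vertices on the left-hand side of this path have first coordinate greater than $i$. The vertex $q$ lies on the left-hand side of the directed edge $pp_1$, and its tree does not meet the path. Hence $j>i$. By symmetry $i>j$, a contradiction.

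So we may assume that $q$ is free. Suppose that $q_2\in S(q)$. Then $qq_2$ and a path in $S(q)$ form a polygon $C$. The path from $p$ to its root crosses $C$ exactly once, so $p$ is inside $C$. The segment $pq_1$ is a side of a cell and $q_1\notin S(q)$, so $q_1$ is inside $C$ as well. But the path from $q_1$ to its root does not meet $C$. This contradiction shows that $q$ is a pivot.

(2) After a clock flip, direct $pp_2$ and $qq_2$ away from $p$ and $q$, and keep all other directions. Every vertex other than a root still has exactly one outgoing edge, so this is the direction towards the roots. Thus, in each cell of $D$, the tail of the diagonal moves clockwise along the common side, and nothing changes in the other cells. In particular, a cell and the tail of its diagonal determine the only domino through that cell which can carry a clock flip. Both claims follow.

(3) In a closed sequence, the tail in any cell involved must travel along all four sides. So the cell above it is involved too. This is impossible in the top row.

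(4) Let $q$ be the leaf. The other three diagonals in the four cells around $q$ form a path through the four vertices at distance $1$ from $q$. Exactly one of these vertices, say $p_0$, is a root or is joined to a root by edges outside the four cells. It is the same vertex throughout the cycle. Just before the flip with common side $pq$, the vertex $p$ is an end of the path. If $p\ne p_0$, its edge in the path is directed away from it, and the flip is a clock flip.
\end{proof}

\begin{lemma}\label{lem:prune}
A free vertex $q$ can be made into a leaf by a sequence of leaf flips at vertices of $S(q)\setminus\{q\}$.
\end{lemma}

\begin{proof}
We use induction on the size of $S=S(q)$. Let $\#S>1$. Among the highest and the lowest vertices of $S$ there is a vertex $q'\neq q$, and it has a diagonal neighbor $q''\notin S$. Since $S(q')$ is smaller than $S$, we can make $q'$ a leaf by the induction hypothesis. We then turn its edge until it leads to $q''$.

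Among the vertices whose coordinate sum has the same parity as that of $q$, only those in $S\setminus\{q\}$ have changed their outgoing edge. So the new set $S(q)$ is contained in $S\setminus\{q'\}$, and the induction hypothesis applies again.
\end{proof}

\subsection{Flip operators}\label{ssec:flips}
Let $M\in\F_n$. By Lemma \ref{lem:comm}, $U(\p(r))$ commutes with $A_{r'}(u)$ for $r'>r$. So in the proofs below we may restrict $M$ to a smaller periplectic subalgebra, and consider only the two top rows. We put $k=n-1$ and abbreviate
$$X=X_n,\quad X'=X_k,\quad Y=Y_k,\quad A=A_n(u),\quad A'=A_k(u),\quad B=B(u).$$
The notation $z(u)$ refers to Lemma \ref{lem:shape} for $\p(n)$. We will use the brackets
\begin{gather*}
\{X,Y\}=a_{nk},\qquad\{X',Y\}=-a_{kn},\qquad[a_{kn},Y]=0,\\
[a_{nk},X']=b_{nk},\qquad\{b_{nk},Y\}=h_k-h_n .
\end{gather*}

\begin{lemma}\label{lem:domino}
On $M$ we have $X_r=\sum_s\xi_{r,s}$ and $Y_r=\sum_t\eta_{r,t}$, where $\xi_{r,s}$ is attached to the domino $\{(r,s),(r,s+1)\}$ and $\eta_{r,t}$ to the domino $\{(r,t),(r+1,t)\}$. The operator attached to $D$ maps $M^T$ to $M^{T^D}$ if $D$ can be flipped in $T$, and kills $M^T$ otherwise. Moreover,
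\begin{equation}\label{eq:currents}
X(u)=\sum_s\frac{\xi_{n,s}}{u-s-2}\,A,\qquad Y(u)=\eta(u)A,\quad\text{where }\ \eta(u)=\sum_t\frac{\eta_{k,t}}{u-t}.
\end{equation}
\end{lemma}

\begin{proof}
The element $X$ commutes with $\Gamma_{n-1}$, so it changes only the top row. Suppose that it has a nonzero component from the eigenvalue $f$ of $A$ to the eigenvalue $(1+Q)f$. Then $Q\ne0$, because $X$ changes the eigenvalue of $h_n$. The corresponding component of $B=[A,X]$ is $Qf$ times that of $X$. Substituting into \eqref{eq:AB} gives
$$(u-v)Q(u)Q(v)=2\big(Q(v)-Q(u)\big).$$
So $2/Q(u)-u$ is constant, that is, $1+Q=\frac{u-s}{u-s-2}$ for some $s$. By \eqref{eq:f}, $s$ is an integer and the entries in positions $s,s+1$ increase by $1$. This proves the claims about $X$.

Let $V'$ be the natural $\p(k)$-module. Let $\Phi:M\to V'\otimes M$ be the composite of $\Omega\iota$ with the projection to $V'\otimes M$. It is an odd $\p(k)$-homomorphism, with entries $F_{\alpha n'}$ for $\alpha\ne n,n'$. Let $\Phi(u)$ have the entries $G_{\alpha n'}(u)$. Since $(u-F)G(u)=1$ and $G_{nn'}=0$, we have
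$$\Phi(u)=(u-F_k)^{-1}\Phi A.$$
The entries of $\Phi$ have weight $-1$ for $h_n$, so $[A,\Phi]=-\Phi(u)$ by \eqref{eq:equiv}. Here $A$ acts entrywise and commutes with $F_k$. Therefore, with $\pr_t$ and $\pi$ now taken for $\p(k)$,
$$A\,\pr_t\Phi=\frac{u-t-1}{u-t}\,\pr_t\Phi\,A.$$

Put $\eta_{k,t}=\pi\pr_t\Phi$. Then $\sum_t\eta_{k,t}=F_{kn'}=Y$ and $Y(u)=\pi\Phi(u)=\eta(u)A$. The operator $\eta_{k,t}$ commutes with $\Gamma_{k-1}$, and multiplies the eigenvalue of $A$ by $\frac{u-t-1}{u-t}$. By \eqref{eq:shift} for $\p(k)$, it multiplies the eigenvalue of $A'$ by the same factor. By \eqref{eq:f}, it lowers the entry in position $t$ of both rows by $1$.
\end{proof}

\begin{lemma}\label{lem:exchange}
The operators $\xi_{r,s}$ anticommute with each other, and so do the $\eta_{r,t}$. The operators $\xi_{r',s}$ and $\eta_{r,t}$ anticommute if $r'\ne r,r+1$. Furthermore,
\begin{align}
(s+1-t)\,\xi_{r+1,s}\eta_{r,t}+(s-t)\,\eta_{r,t}\xi_{r+1,s}&=0,\label{eq:top}\\
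(s-t)\,\xi_{r,s}\eta_{r,t}+(s+1-t)\,\eta_{r,t}\xi_{r,s}&=0.\label{eq:bottom}
\end{align}
\end{lemma}

\begin{proof}
In each case the total change in the pattern determines the pair of dominoes. It is therefore enough to prove the relations after summing over the columns. The first three claims then follow from the vanishing of the corresponding brackets in $\p(n)$.

For the other two, let $r=k$, and write $\xi_s=\xi_{n,s}$, $\xi'_s=\xi_{k,s}$, $\eta_t=\eta_{k,t}$. By \eqref{eq:currents},
$$X^{(2)}=Xh_n+\sum_s(s+2)\xi_s,\qquad Y^{(2)}=Yh_n+\sum_tt\,\eta_t.$$
We have $\{Xh_n,Y\}=a_{nk}h_n-XY$ and $\{X,Yh_n\}=a_{nk}h_n+2YX$. So the identity $\{X^{(2)},Y\}=\{X,Y^{(2)}\}$, which follows from \eqref{eq:equiv}, becomes
$$\sum_{s,t}(s+2-t)\{\xi_s,\eta_t\}=XY+2YX.$$
This gives \eqref{eq:top}.

Next, $X'^{(2)}=\frac12(F^2)_{k'k}$. Separate the terms of this matrix product with middle index $n$ or $n'$, and apply \eqref{eq:currents} for $\p(k)$ to the rest. We get
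$$X'^{(2)}=X'h_k+\sum_s(s+2)\xi'_s+\tfrac12(b_{nk}a_{kn}+a_{kn}b_{nk}).$$
The anticommutators of the first and the last summand with $Y$ are $-a_{kn}h_k-X'Y$ and $a_{kn}(h_k-h_n+1)$. Also $\{X',Yh_n\}=-a_{kn}h_n$. So $\{X'^{(2)},Y\}=\{X',Y^{(2)}\}$ becomes
$$\sum_{s,t}(s+1-t)\{\xi'_s,\eta_t\}=X'Y.$$
This gives \eqref{eq:bottom}.
\end{proof}

Every leaf cycle at a vertex $(s+1,r)$ passes through a pattern $T$ with
\begin{equation}\label{eq:leaf}
\begin{pmatrix}T_{r+1,s}&T_{r+1,s+1}\\T_{r,s}&T_{r,s+1}\end{pmatrix}=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation}
Starting from $T$, it flips the upper, left, lower and right dominoes of this square, in this order.

\begin{lemma}\label{lem:cycle}
If $T$ satisfies \eqref{eq:leaf}, then $\eta_{r,s+1}\,\xi_{r,s}\,\eta_{r,s}\,\xi_{r+1,s}$ acts on $M^T$ by the scalar
$$-\prod_{j\ne s,s+1}\Big(\frac{j-s}{j-s-1}\Big)^{T_{r+1,j}-T_{r,j}}.$$
\end{lemma}

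\begin{proof}
Let $r=k$, keep the notation of the previous proof, and write $\eta=\eta(u)$. The block of $G(u)$ with indices $n,n'$ is $\left(\begin{smallmatrix}A&0\\B&A\end{smallmatrix}\right)$. Its Schur complement in $G(u)$ is $(u-F_k)^{-1}$. Taking the $(k,k)$ entry and using $Y(u)=\eta A$, we find
$$h_k(u)=A'+\big(a_{nk}(u)-\eta B\big)A^{-1}a_{kn}(u)+\eta\, b_{nk}(u).$$
On the other hand, \eqref{eq:equiv} gives
\begin{align*}
a_{nk}(u)&=\{X,\eta A\}=\{X,\eta\}A+\eta B,\\
a_{kn}(u)&=-\{X',\eta A\}=-\{X',\eta\}A,\\
h_k(u)-A&=\{b_{nk},\eta A\}=\{b_{nk},\eta\}A+\eta\,b_{nk}(u).
\end{align*}
Substituting these, we obtain
\begin{equation}\label{eq:key}
\{b_{nk},\eta\}+\{X,\eta\}\{X',\eta\}=A'A^{-1}-1,\qquad\text{where }\ b_{nk}=[\{X,Y\},X'].
\end{equation}

Consider the terms on the left which preserve the pattern. Each is a product of $\xi_i,\xi'_i,\eta_i,\eta_{i+1}$ in some order, for some $i$. By \eqref{eq:top} and \eqref{eq:bottom},
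$$\xi_i\eta_i=\eta_{i+1}\xi_i=\eta_i\xi'_i=\xi'_i\eta_{i+1}=0.$$
If $\xi_i,\xi'_i$ are adjacent in a product, or if $\eta_i,\eta_{i+1}$ are, then one of these four zero products appears, possibly after interchanging the adjacent pair. So only four products survive:
$$W_1=\eta_{i+1}\xi'_i\eta_i\xi_i,\quad W_2=\xi_i\eta_{i+1}\xi'_i\eta_i,\quad W_3=\eta_i\xi_i\eta_{i+1}\xi'_i,\quad W_4=\xi'_i\eta_i\xi_i\eta_{i+1}.$$
In \eqref{eq:key}, each of $W_1$ and $W_4$ has coefficient $-1/(u-i-1)$. Each of $W_2$ and $W_3$ has coefficient
$$\frac1{u-i}+\frac1{(u-i)(u-i-1)}=\frac1{u-i-1}.$$

Take the residue at $u=s+1$, which selects $i=s$. By \eqref{eq:leaf}, the rightmost factors of $W_2,W_3,W_4$ kill $M^T$. Hence $W_1$ acts on $M^T$ by $-\Res_{u=s+1}f_{T_k}/f_{T_n}$. By \eqref{eq:f}, this is the stated scalar.
\end{proof}

\subsection{Computation of matrix coefficients}
Let $\phi_D$ be the operator attached to the domino $D$ in Lemma \ref{lem:domino}. For any pattern $T$ in which $D$ can be flipped, define a nonzero number
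$$c(D,T)=\begin{cases}(-1)^r\epsilon(D,T),&D=\{(r,s),(r,s+1)\},\\[3pt]
\epsilon(D,T)\prod_{j\ne t}w(j-t)^{T_{r+1,j}-T_{r,j}},&D=\{(r,t),(r+1,t)\}.\end{cases}$$

\begin{theorem}\label{thm:action}
There are nonzero vectors $v_T\in L_n(\lam)^T$, $T\in\T(\lam)$, such that $\phi_Dv_T=c(D,T)\,v_{T^D}$ whenever $D$ can be flipped in $T$ and $T^D\in\T(\lam)$.
\end{theorem}

In all other cases $\phi_Dv_T=0$, by Theorem \ref{thm:main} and Lemma \ref{lem:domino}. So this statement is equivalent to Theorem \ref{intro:2}.

Let $L=L_n(\lam)$. Define $\hat\phi_D$ on $L^T$ to be $c(D,T)^{-1}\phi_D$ if $D$ can be flipped in $T$, and $0$ otherwise.

\begin{lemma}\label{lem:hat}
The operators $\hat\phi_D$ and $\hat\phi_{D'}$ commute if $D$ and $D'$ are disjoint. The product of the operators $\hat\phi_D$ along a leaf cycle is the identity.
\end{lemma}

\begin{proof}
We check that the numbers $c(D,T)$ satisfy the relations of Lemmas \ref{lem:exchange} and \ref{lem:cycle}.

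Let $D$ and $D'$ be disjoint. Flipping $D'$ changes $\epsilon(D,\cdot)$ exactly when the black cell of $D'$ precedes that of $D$. So the signs contribute $-1$ to the ratio of the two orders.

Now consider the product of the $w$'s attached to $\eta_{r,t}$.
\begin{itemize}
\item The flip of $\xi_{r+1,s}$ multiplies it by $w(s-t)w(s+1-t)=\frac{s+1-t}{s-t}$, and the flip of $\xi_{r,s}$ divides it by this number. This agrees with \eqref{eq:top} and \eqref{eq:bottom}.
\item The flip of $\eta_{r+1,t'}$ multiplies it by $w(t'-t)^{-1}$. In turn, the flip of $\eta_{r,t}$ multiplies the product attached to $\eta_{r+1,t'}$ by $w(t-t')$. These two factors are equal by \eqref{eq:w}.
\item Flips of $\eta_{r,t'}$, and flips which do not meet the rows $r,r+1$, leave it unchanged.
\end{itemize}
This proves the first claim.

Take a leaf cycle starting from \eqref{eq:leaf}. The square has two black cells, and the cycle flips them in an order of the form $xxyy$ or $xyyx$. So the product of the four signs $\epsilon$ is $1$. The factors $(-1)^r$ and $(-1)^{r+1}$ give $-1$. The columns $s$ and $s+1$ contribute $w(1)w(-1)^{-1}=1$ to the two products of $w$'s. Every other column $j$ contributes
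$$\big(w(j-s)\,w(j-s-1)\big)^{T_{r+1,j}-T_{r,j}}=\Big(\frac{j-s}{j-s-1}\Big)^{T_{r+1,j}-T_{r,j}}.$$
The total is the scalar of Lemma \ref{lem:cycle}, so the product of the $\hat\phi_D$ is the identity. The spaces $L^T$ are one-dimensional, so the same holds for any other starting point on the cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action}]
By Lemma \ref{lem:hat}, every leaf flip gives an isomorphism $\hat\phi_D:L^T\to L^{T^D}$.

{\bf Step 1: all flips which preserve the shape give isomorphisms.} Let $T,T^D\in\T(\lam)$. By Lemma \ref{lem:pivot}, we may assume that $q$ is a pivot. Choose a sequence of leaf flips as in Lemma \ref{lem:prune}, which takes $T$ to a pattern $T'$ where $q$ is a leaf. Let $\Psi$ be the product of the corresponding operators $\hat\phi$.

These flips involve only cells with a corner in $S(q)\setminus\{q\}$. Since $q_1,q_2\notin S(q)$, their dominoes are disjoint from $D$. Hence the same sequence is a sequence of leaf flips from $T^D$ to $T'^D$. By Lemma \ref{lem:hat}, the square
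\begin{equation}\label{eq:square}
\begin{array}{ccc}
L^T&\xrightarrow{\ \hat\phi_D\ }&L^{T^D}\\
{\scriptstyle\Psi}\big\downarrow&&\big\downarrow{\scriptstyle\Psi}\\
L^{T'}&\xrightarrow{\ \hat\phi_D\ }&L^{T'^D}
\end{array}
\end{equation}
commutes. The vertical arrows are products of leaf flips, and the lower arrow is a leaf flip. So the upper arrow is an isomorphism.

{\bf Step 2: normalization along clock flips.} The set $\T(\lam)$ is finite by Theorem \ref{thm:main}. By Lemma \ref{lem:clock}(1),(3), every sequence of clock flips stays in this set and terminates. If $T$ admits no clock flip, choose any nonzero $v_T\in L^T$. Define the remaining vectors by induction on the maximal length of a sequence of clock flips starting at $T$: choose a clock flip $D$ in $T$, and determine $v_T$ from
$$\hat\phi_Dv_T=v_{T^D}.$$
This is possible by Step 1.

Let $D'$ be another clock flip in $T$. By Lemma \ref{lem:clock}(2), Lemma \ref{lem:hat} and the induction hypothesis,
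$$\hat\phi_D\hat\phi_{D'}v_T=\hat\phi_{D'}v_{T^D}=v_{(T^D)^{D'}}=\hat\phi_Dv_{T^{D'}}.$$
By Step 1, this gives $\hat\phi_{D'}v_T=v_{T^{D'}}$. Thus all clock flips have coefficient $1$ in the basis $\{v_T\}$.

{\bf Step 3: the remaining flips.} By Lemma \ref{lem:clock}(4) and Step 2, three of the four flips in a leaf cycle have coefficient $1$. By Lemma \ref{lem:hat}, so does the fourth. Hence every leaf flip has coefficient $1$. The square \eqref{eq:square} now shows that $\hat\phi_Dv_T=v_{T^D}$ whenever $T,T^D\in\T(\lam)$, as required.
\end{proof}

\end{document}
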